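# Identifiability of almost all dynamical networks with partial excitation and partial measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear dynamical network with known topology can be identified only if every node is excited or measured, and only if the observed transfer functions are at least as numerous as the unknown ones. We prove that these two conditions are asymptotically sufficient for almost all topologies. A random network with $L$ nodes, edge probability $\rho\gg(\log L)/L$, excited set $\mathcal B$ and measured set $\mathcal C$ is, with high probability, generically globally identifiable when $\mathcal B\cup\mathcal C$ contains every node and $\rho L^2\le(1-\varepsilon)|\mathcal B||\mathcal C|$. One instrument per node therefore suffices up to density $1/4$. For average degrees up to about $L^{2/3}$ we obtain an exact necessary and sufficient condition. We also show that one instrument per node suffices for every nearly regular network of large degree in which nodes have few common neighbors.

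**Index terms:** Network analysis and control; system identification; random graphs.

## I. Introduction

This paper asks how many excitations and measurements are needed to identify a network of linear systems. The network is a known directed graph with $L$ nodes, and each of its $n$ edges carries an unknown transfer function. A set $\mathcal B$ of nodes receives known signals and a set $\mathcal C$ is measured. We count each excitation and each sensor as one *instrument*.

Hendrickx, Gevers and Bazanella [1] solved the case where all nodes are excited: the network is generically identifiable exactly when the out-neighbors of each node reach $\mathcal C$ by vertex-disjoint paths. That setting uses $L+|\mathcal C|$ instruments. They later showed that every node must be excited or measured [2], so at least $L$ are needed. Three questions remain.

1. Can a network with many interlocking loops be identified with only $L$ instruments?
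2. How many edges can a given pair $(\mathcal B,\mathcal C)$ identify?
3. Is there a simple necessary and sufficient condition, at least for typical networks?

The closest earlier work treats trees and loops [2], [3], acyclic networks [4], single transfer functions [5], and separable networks [8]. General necessary conditions are given in [3]. Legat and Hendrickx [6], [7] give a rank test and path-based conditions for *local* identifiability. Hansson [9] showed that local identifiability does not imply global identifiability. To our knowledge, no earlier result answers the three questions for typical cyclic networks.

Our main contribution is to answer them for almost all networks. Let each edge be present independently with probability $\rho$, and suppose that $d=\rho L$ grows faster than $\log L$.

- **Sharp threshold (Theorem VI.1).** If every node is excited or measured, generic global identifiability has a sharp threshold at $n=|\mathcal B||\mathcal C|$. The optimal number of instruments is $(\max\{1,2\sqrt\rho\}+o(1))L$.
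- **Exact condition (Theorem VI.2).** If $d^3\log L=o(L^2)$, then with high probability the network is generically identifiable if and only if every node is excited or measured, $|\mathcal C|$ is at least the largest out-degree, and $|\mathcal B|$ is at least the largest in-degree.

We also prove a deterministic result: exactly $L$ instruments suffice for every nearly regular network of large degree with few common neighbors (Theorem V.3).

The passage from tangent spaces to global uniqueness adapts the stress argument of rigidity theory [10], [11]. The use of one redundant node is in the spirit of [12]. Thresholds for the rigidity of random graphs [13] are analogous to ours, and our dense case counts matrices by rank, as is done for random linear codes [14]. A difficulty specific to networks is that one random graph determines both the unknowns and the paths through which they are observed.

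Section II states the problem and Section III gives examples. Section IV collects basic facts. Section V gives sufficient conditions that apply to any topology, and Section VI treats random networks. Sections VII and VIII discuss complexity and open problems.

## II. Statement of the problem

We consider the network model
$$w(t)=G(q)w(t)+Br(t)+\nu(t),\qquad y(t)=Cw(t),$$
where $r$ is known and $\nu$ is noise. The matrix $B$ consists of the $m$ columns of the identity indexed by $\mathcal B$, and $C$ of the $p$ rows indexed by $\mathcal C$. We call $(\mathcal B,\mathcal C)$ a *pattern*.

**Standing assumptions.**

- The edge set $E$ is known and has no self-loops. The entry $G_{ji}$ is a proper rational function, and it is zero unless $(i,j)\in E$.
- The network is well posed, and $r$ is rich enough to determine $C(I-G)^{-1}B$.

As in [1], a *parametrization* $G(P,z)$ fixes a delay and an order for each edge, zero being allowed, and collects the real coefficients in $P$.

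**Definition 1.** The network is *generically identifiable*, and the pattern is *valid*, if for every parametrization and almost every $P$,
$$C(I-G(P,z))^{-1}B=C(I-\tilde G(z))^{-1}B\ \Longrightarrow\ \tilde G(z)=G(P,z)$$
for every network matrix $\tilde G$ consistent with the graph.

This notion is global, since $\tilde G$ need not be close to $G$. By transposition, it is unchanged if we reverse all edges and exchange $\mathcal B$ and $\mathcal C$.

## III. Motivating examples

**Example 1.** Take the loop $1\to2\to3\to4\to1$ with successive transfer functions $a,b,c,e$. For $\mathcal B=\{1,3\}$ and $\mathcal C=\{2,4\}$,
$$\big(C(I-G)^{-1}B\big)^{-1}=\begin{pmatrix}1/a&-e\\-b&1/c\end{pmatrix},$$
so the pattern is valid. For $\mathcal B=\{1,2\}$ and $\mathcal C=\{3,4\}$ the observed matrix has rank one, and it cannot determine four unknowns.

**Example 2.** Take two oppositely oriented loops of length three, with a matching from the first to the second. Excite the first loop and measure the second. The nine equations in nine unknowns generically have exactly two solutions [9].

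Counting can thus fail through bottlenecks or through isolated second solutions. We shall rule out both for typical networks.

## IV. Basic results

From now on $G$ is a constant complex matrix consistent with the graph, such as the value of the network matrix at one frequency. *Generic* means outside the zero set of a nonzero polynomial.

**Notations and definitions.**

- $N_i^+$ and $N_i^-$ are the out-neighbors and in-neighbors of $i$. The largest degrees are $d^+_{\max}$ and $d^-_{\max}$.
- $\bar S$ is the complement of $S$. Thus $\bar{\mathcal B}$ is the unexcited set and $\bar{\mathcal C}$ the unmeasured set.
- $X_j$ is row $j$ of a matrix $X$, and $\langle\cdot\rangle$ denotes linear span.
- $M=I-G$ and $\Phi(G)=CM^{-1}B$.
- $u_j$ is column $j$ of $U=CM^{-1}$, and $v_i$ is row $i$ of $V=M^{-1}B$.
- $S$ is *linked* to $\mathcal C$ if there are $|S|$ vertex-disjoint paths from $S$ to $\mathcal C$, trivial paths included.

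We shall use two identities:
$$\frac{\partial\Phi}{\partial G_{ji}}=u_jv_i,\qquad \ker U=\{Mx: x_{\mathcal C}=0\}.\tag{1}$$

The following necessary conditions are known [1]–[3].

**Theorem IV.1.** If no node is isolated and the pattern is valid, then (i) $\mathcal B\cup\mathcal C$ contains every node, (ii) $p\ge d^+_{\max}$ and $m\ge d^-_{\max}$, and (iii) $n\le mp$.

**Proof.** If a condition fails, the derivative of $\Phi$ is generically not injective. For (i), multiply the edges entering the omitted node by $\lambda$ and those leaving it by $1/\lambda$. For (ii), the $u_j$ with $j\in N_i^+$, or the $v_i$ with $i\in N_j^-$, are dependent at some node. For (iii), compare dimensions. By the constant rank theorem, almost every small real $G$ is then not isolated in its fiber. So Definition 1 fails for constant gains. ∎

**Lemma IV.1.** For generic $G$, the following are equivalent:

1. $S$ is linked to $\mathcal C$;
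2. the vectors $u_j$, $j\in S$, are independent;
3. $M_{\bar S,\bar{\mathcal C}}$ has full column rank;
4. the nodes of $\bar{\mathcal C}$ can be matched to distinct nodes of $\bar S$, each to itself or to an out-neighbor.

**Proof.** The equivalence of 1 and 2 is [1, Proposition V.1], and that of 2 and 3 follows from (1). After a generic scaling of the columns, the nonzero entries of $M$ are independent indeterminates. This gives the equivalence of 3 and 4. ∎

The next two elementary lemmas are proved in the Appendix.

**Lemma IV.2.** Consider a bipartite graph with sides of sizes $a\le b\le L$, whose edges are present independently, each with probability at least $\pi$. If $\pi b\ge30\log L$ and $L$ is large, a matching covers the first side with probability at least $1-L^{-12}$.

**Lemma IV.3.** Let $S$ be a linearly independent family, and let $N$ keep each member independently with probability at most $\theta$. For a fixed subspace $H$ of dimension $s$, the variable $\dim(H\cap\langle N\rangle)$ is stochastically dominated by $\mathrm{Bin}(s,\theta)$.

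We also use Chernoff's bounds and the Lovász local lemma [15].

## V. Path-based results

In this section every node is excited or measured. Hence $\bar{\mathcal C}\subseteq\mathcal B$ and $\bar{\mathcal B}\subseteq\mathcal C$.

### A. A linear algebraic reformulation

Call a matrix $M$ over any field *admissible* if its off-diagonal entries are consistent with the graph and $M_{\bar{\mathcal B},\bar{\mathcal B}}$ is invertible. Let the columns of $V$ be a basis of the common kernel of the rows $M_k$, $k\in\bar{\mathcal B}$, and let $v_i$ be the rows of $V$. One choice is $M^{-1}B$, when it exists. The *standard* choice has $v_b=e_b^T$ for $b\in\mathcal B$.

Put $\Gamma_j=N_j^-\cup\{j\}$ for $j\in\mathcal B$ and $\Gamma_j=N_j^-$ otherwise, and set
$$W_j=\langle v_i:i\in\Gamma_j\rangle .$$
The following conditions do not depend on the choice of $V$ or on the scaling of the rows of $M$.

- **(R1)** For every $j$, the vectors $v_i$, $i\in\Gamma_j$, are independent.
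- **(R2)** For every $i\in\bar{\mathcal C}$, we have $\bigcap_{j\in N_i^+\cap\mathcal B}W_j=\langle v_i\rangle$.
- **(R3)** For every $h\in\mathcal B$, if an $L\times m$ matrix $X$ satisfies
$$X_{\mathcal C}=0,\qquad (MX)_j\in W_j\quad\text{for all }j\ne h,\tag{2}$$
then $X_i\in\langle v_i\rangle$ for all $i$.

**Lemma V.1.** If (R1)–(R3) hold for one admissible $M$ over one field, they hold for $M=I-G$ with $G$ generic and complex.

**Proof.** Use the standard $V$, whose entries lie in $\mathbb Z[M,1/\det M_{\bar{\mathcal B},\bar{\mathcal B}}]$. Condition (R1) is a full rank condition. Write each membership $x\in W_j$ as $x=\xi_jV$, with an unknown row $\xi_j$ supported on $\Gamma_j$. Then (R2) and (R3) concern homogeneous linear systems.

The first system always has the solutions $x\in\langle v_i\rangle$. The second always has the solutions $X=DV$, with $D$ diagonal and supported on $\bar{\mathcal C}$. Given (R1), the two conditions say that the kernels have the smallest possible dimensions, $1$ and $|\bar{\mathcal C}|$.

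All three conditions therefore say that certain matrices have the largest possible rank. A minor that is nonzero at a point over some field has a nonzero integer polynomial as numerator. It is thus nonzero at generic complex points. Finally, scale the rows to obtain a unit diagonal. ∎

### B. Global identifiability

**Theorem V.1.** If (R1)–(R3) hold for one admissible matrix, the pattern is valid.

**Proof.** Let $G$ be generic, $V=M^{-1}B$, and $\mathcal T=\langle u_jv_i:(i,j)\in E\rangle$. We first show that, for $h\in\mathcal B$ and any row vector $x$,
$$u_hx\in\mathcal T\ \Longrightarrow\ x\in W_h.\tag{3}$$
Write $u_hx=U\Delta V$ with $\Delta$ consistent with the graph. By (1), $\Delta V-e_hx=MX$ for some $X$ with $X_{\mathcal C}=0$. This $X$ satisfies (2), so $X=DV$ with $D$ diagonal. Hence $x=(\Delta V)_h-(MDV)_h\in W_h$.

Let $\mathcal X$ be the Zariski closure of the image of $\Phi$. By generic smoothness [16, Lecture 14], the tangent space of $\mathcal X$ at $\Phi(G)$ is the image $\mathcal T$ of the derivative. Now let $G'$ be any complex network matrix with $\Phi(G')=\Phi(G)$, and use primes for its associated objects. The derivative at $G'$ maps into the same tangent space. Thus $u_j'v_i'\in\mathcal T$ for every edge $(i,j)$.

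For $j\in\mathcal B$, the vector $u_j$ is a column of $\Phi(G)$, so $u_j'=u_j$. Likewise $v_i'=v_i$ for $i\in\mathcal C$. For $i\in\bar{\mathcal C}$, (3) gives $v_i'\in W_j$ for every $j\in N_i^+\cap\mathcal B$. By (R2), $v_i'=\lambda_iv_i$. Put $\lambda_i=1$ on $\mathcal C$.

Row $j$ of the identity $M'V'=B=MV$ reads
$$\lambda_jv_j-\sum_{i\in N_j^-}G'_{ji}\lambda_iv_i=v_j-\sum_{i\in N_j^-}G_{ji}v_i .$$
For $j\in\mathcal B$, (R1) gives $\lambda_j=1$. So every $\lambda_j$ equals $1$, and (R1) then gives $G'=G$.

We have proved uniqueness whenever $f(G)\ne0$, for some nonzero polynomial $f$. By [1, Lemma V.2], in every parametrization $f(G(P,z))$ is a nonzero function of $z$ for almost all $P$. A competing $\tilde G(z)$ then equals $G(P,z)$ at all but finitely many $z$, hence identically. ∎

### C. A condition in terms of disjoint paths

Choose a set $F\subseteq E$ of edges from $\mathcal B$ to $\bar{\mathcal B}$. If $(b,k)\in F$, call $b$ a *parent* of $k$ and $k$ a *child* of $b$. Let $E_F$ consist of $F$ and all edges entering $\mathcal B$. For $b\in\mathcal B$, define
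$$J_b=\{b\}\cup N_b^+\cup\bigcup_{k\text{ child of }b}N_k^+ .$$
Neighbors always refer to the full graph $E$.

**Theorem V.2.** The pattern is valid if some $F$ satisfies the following conditions.

- **(P1)** For every $j$, the nodes of $N_j^-\cap\bar{\mathcal B}$ can be matched to distinct parents outside $\Gamma_j$.
- **(P2)** For every $i\in\bar{\mathcal C}$ and $b\in\mathcal B\setminus\{i\}$, we have $N_i^+\cap\mathcal B\not\subseteq J_b$.
- **(P3)** For all $b,h\in\mathcal B$, the set $(J_b\cup\{h\})\setminus\{b\}$ is linked to $\mathcal C\setminus\{b\}$ in the graph $E_F$ with $b$ deleted.

**Proof.** Take $M=I-G$, with $G$ generic on $E_F$ and zero elsewhere. For the standard $V$ and $k\in\bar{\mathcal B}$, the row $v_k$ is generic on the parents of $k$ and zero elsewhere. So (P1) gives (R1).

Coordinate $b$ vanishes on $W_j$ unless $j\in J_b$. So (P2) gives (R2).

Let $x$ be column $b$ of a solution of (2). Then $x_{\mathcal C}=0$, and $(Mx)_j=0$ for $j\notin J_b\cup\{h\}$. Column $b$ of $M$ vanishes on these rows. By (P3) and Lemma IV.1, $x_i=0$ for all $i\ne b$. This is (R3), and Theorem V.1 applies. ∎

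### D. Networks with few common neighbors

**Theorem V.3.** For every $\alpha\in(0,1)$ there are $c>0$ and $d_0$ with the following property. Suppose that all in-degrees and out-degrees are at most $d$, where $d\ge d_0$. Suppose that any two nodes have at most $\lambda=cd/\log^2d$ common in-neighbors and at most $\lambda$ common out-neighbors.

Then a partition $(\mathcal B,\mathcal C)$ of the nodes is valid whenever each node has at least $\alpha d$ in-neighbors and $\alpha d$ out-neighbors in each class. If all degrees are at least $3\alpha d$, such a partition exists, and the optimal number of instruments is exactly $L$.

**Proof.** Put $\kappa=K\log d$ with $K=K(\alpha)$ large, and choose $c$ so that $\kappa^2\lambda\le\alpha d/100$. Include each edge from $\mathcal B$ to $\mathcal C$ in $F$ independently with probability $\kappa/d$.

We start with an observation. Let $x\in\mathcal B$, let $S\subseteq\mathcal B\setminus\{x\}$ have at most $3\kappa d$ nodes, and let $Y\subseteq N_x^+\cap\mathcal C$ have at least $\alpha d/2$ nodes. At most $3\kappa d\lambda$ edges go from $S$ to $Y$, so the expected number selected is at most $\alpha d/30$. Except with probability $2^{-\alpha d/4}$, fewer than $\alpha d/4$ are selected. Therefore, except with probability $2e^{-\alpha\kappa/4}$, some node of $Y$ is a child of $x$ and of no node of $S$. The same holds with the edges reversed.

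For (P1), apply the reversed observation to each $k\in N_j^-\cap\mathcal C$. Take $S=(N_j^-\cap\mathcal C)\setminus\{k\}$ and $Y=(N_k^-\cap\mathcal B)\setminus\Gamma_j$, which has at least $\alpha d-\lambda-1$ nodes.

Next, $b$ has between $1$ and $2\kappa$ children except with probability $e^{-\kappa/3}+e^{-\alpha\kappa}$. Condition on such a set of children. Then $|J_b|+1\le3\kappa d$, and each $x\in\mathcal B\setminus\{b\}$ has at most $(2\kappa+1)\lambda+1<\alpha d/2$ out-neighbors in $J_b$. This gives (P2).

For (P3), apply the observation to each excited $x\ne b$ in $J_b\cup\{h\}$. Take for $S$ the other such nodes, and $Y=(N_x^+\cap\mathcal C)\setminus J_b$. This yields disjoint paths of one edge, and the measured nodes use trivial paths. Only nodes $h$ within undirected distance four of $b$ need be considered. Any other $h$ can use any of its children.

Group these failures by the node $j$ or $b$. Each resulting event has probability at most $d^{6-\alpha K/4}$ for large $d$, and is determined by the edges within distance five. It is thus independent of all but $(2d)^{11}$ others. For large $K$, the local lemma provides $F$, and Theorem V.2 applies.

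Finally, suppose that all degrees are at least $3\alpha d$. A uniformly random partition violates the neighbor condition at a given node with probability $e^{-\Omega(\alpha d)}$. Each such event depends on $O(d^2)$ others, so the local lemma gives a suitable partition. Optimality follows from Theorem IV.1. ∎

The degree here need not grow with $L$. The theorem covers, for instance, periodic lattices of sufficiently large dimension with edges in both directions.

## VI. Results for almost all networks

Let each ordered pair of distinct nodes be an edge independently with probability $\rho$. Put $d=\rho L$, and assume throughout that $d/\log L\to\infty$. The pattern may depend on $L$ and $\rho$, but it is fixed before the graph is drawn. We write *w.h.p.* for "with probability tending to one". W.h.p., all degrees are $(1+o(1))d$.

In Subsections A–C every node is excited or measured, and $p\le m$. Hence $m\ge L/2$ and $|\bar{\mathcal B}|\le\min\{p,|\bar{\mathcal C}|\}$. Lemma IV.2 is always applied at most $L^3$ times, so its failure probabilities can be summed.

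### A. Sparse networks with many sensors

Given $\tau$ with $100\log L\le\tau=o(d)$, draw the graph in two independent rounds. First, put each pair of $\mathcal B\times\bar{\mathcal B}$ in $F$ with probability $\rho_0=4\tau/L$. Second, add each ordered pair with the probability, at most $\rho$, that makes its total probability $\rho$. In $E_F$, the edges leaving $\mathcal B$ are then present independently, each with probability at least $\rho_0$.

**Lemma VI.1.** If $d\log L=o(L)$ and $\rho_0|\bar{\mathcal B}|=O(\log L)$, then w.h.p. $|J_b|=O(d\log L)$ for all $b$, and (P1) and (P2) hold.

**Proof.** W.h.p. every node has $O(\log L)$ children, which bounds $|J_b|$.

For (P1), condition on the edges entering $j$. Apply Lemma IV.2 to the at most $2d$ nodes of $N_j^-\cap\bar{\mathcal B}$ and the at least $L/3$ nodes of $\mathcal B\setminus\Gamma_j$.

For (P2), condition on the edges leaving $b$ and $\bar{\mathcal B}$. These determine $J_b$ and are independent of the edges leaving $i\in\bar{\mathcal C}\setminus\{b\}$. The probability that $i$ has no out-neighbor in $\mathcal B\setminus J_b$ is at most $e^{-d/3}$. ∎

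**Proposition VI.1.** If $\rho\le\log^{-3}L$ and $p\ge L/\log^{3/2}L$, the pattern is w.h.p. valid.

**Proof.** Take $\tau=\lceil100\log L\rceil$. By Lemma VI.1, (P1) and (P2) hold and $|J_b|=o(p)$.

Condition again on the edges leaving $b$ and $\bar{\mathcal B}$. By Lemma IV.1, (P3) asks for a matching of the at most $L-p$ nodes of $\bar{\mathcal C}\setminus\{b\}$ into the $L-o(p)$ nodes outside $J_b\cup\{h\}$. The relevant edges have not been exposed, so Lemma IV.2 provides it. Now apply Theorem V.2. ∎

### B. Sparse networks with few sensors

When $p$ is close to $d$, the sets $J_b$ can be too large for (P3). We then verify (R3) directly.

**Proposition VI.2.** Suppose that
$$p\ge d+\tfrac12\sqrt{d\log L},\qquad \frac{p^2\log L}{p-d}=o(L).$$
Then w.h.p. either $d^+_{\max}\ge p-1$ or the pattern is valid.

**Proof.** Take $\tau=\lceil100p\log L/(p-d)\rceil$. Considering separately $p\le2d$ and $p>2d$, the hypotheses give
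$$\tau=o(d),\qquad \tau p=o(L),\qquad (p-d)^2/p\to\infty .$$
In particular $\rho\tau=o(1)$, $\rho_0|\bar{\mathcal B}|=o(1)$ and $d\log L=o(L)$.

Let $M=I-G$ with $G$ generic on $E_F$. Lemma VI.1 and the proof of Theorem V.2 give (R1) and (R2). For $h\in\mathcal B$, write $Y_i=\langle u_j:j\in N_i^+\cup\{h\}\rangle$. Call a parent of $k$ *private* if it is unmeasured, differs from $h$, and has no other child. We claim that w.h.p. the following hold for all $h$.

- **(A)** If $|N_i^+|\le p-2$, every vector of $\ker U$ supported on $N_i^+\cup\{i,h\}$ is a multiple of column $i$ of $M$.
- **(B)** For every $k\in\bar{\mathcal B}$, the intersection of the $Y_i$ over the private parents of $k$ is $\langle u_k,u_h\rangle$.

*Proof of (A).* Condition on the edges leaving $i$, and put $S=N_i^+\cup\{i,h\}$. Since $|S|\le p$, Lemma IV.2 matches $\bar{\mathcal C}\setminus\{i\}$ into $\bar S$. So $M_{\bar S,\bar{\mathcal C}\setminus\{i\}}$ has full column rank. Column $i$ of $M$ vanishes on $\bar S$, and (A) follows from (1).

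*Proof of (B).* Fix $k$ and $h$, and let $\Pi$ be the set of unmeasured parents of $k$ other than $h$. Condition on the edges of $F$ that enter $k$ or leave $\Pi$. Except with probability $O(L^{-8})$, we have $|\Pi|\le5\tau$ and at least $2\tau$ parents are private.

Specialize to zero all gains on edges incident to $\Pi$, keeping the others generic. Denote the resulting vectors by $\tilde u_j$. They are independent of the second-round edges leaving $\Pi$.

For each private parent $i$, generate its second-round edges to $\bar\Pi$ in two stages. First choose a set $S_i\subseteq\bar\Pi$ of candidates, including each node with probability $(p+d)/(2L)$. Then keep each candidate with the appropriate probability, which is at most $\theta=2d/(p+d)$.

Call $i$ *useful* if $|S_i|\le p-2$ and $i$ has no out-neighbor in $\Pi$. These events are independent. Each has probability $1-o(1)$, by Chebyshev's inequality and $\rho\tau=o(1)$. So at least $\tau$ parents are useful, except with probability $O(L^{-8})$.

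For useful $i$, apply Lemmas IV.1 and IV.2 in $E_F$ with $\Pi$ deleted. There are $L-p-|\Pi|$ unmeasured nodes, and at least as many nodes outside $S_i\cup\{k,h\}$. The exposed edges into $k$ play no role. Hence the vectors $\tilde u_j$, $j\in S_i\cup\{k,h\}$, are independent, except with probability $L^{-12}$.

Now reveal the kept candidates for one useful parent at a time, and work modulo $\langle\tilde u_k,\tilde u_h\rangle$. By Lemma IV.3, intersecting with the next specialized $Y_i$ multiplies the expected dimension by at most $\theta$. After $\tau$ steps the expected dimension is at most $p\theta^\tau\le L^{-49}$.

So, except with that probability, the intersection at the special point is $\langle\tilde u_k,\tilde u_h\rangle$. The spanning families of these $Y_i$ are independent at that point. The dimension of their intersection therefore cannot be larger at the generic point. Since every $Y_i$ contains the independent vectors $u_k$ and $u_h$, this proves (B).

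*Verification of (R3).* Assume $d^+_{\max}\le p-2$, and let $X$ satisfy (2). Then $MX=\Delta V$, where row $j\ne h$ of $\Delta$ is supported on $\Gamma_j$ and row $h$ is arbitrary. Column $i$ of $\Delta$ is thus supported on $N_i^+\cup\{i,h\}$.

We have $U\Delta V=CX=0$. The rows $M_k$, $k\in\bar{\mathcal B}$, span the left kernel of $V$, so
$$U\Delta=\sum_{k\in\bar{\mathcal B}}\eta_kM_k$$
for some column vectors $\eta_k$. If $i$ is a private parent of $k$, column $i$ of the right side is $M_{ki}\eta_k$. Column $i$ of the left side lies in $Y_i$, because $u_i\in Y_i$ by (1). Hence (B) gives $\eta_k=a_ku_k+b_ku_h$. Put
$$\Delta'=\Delta-\sum_{k\in\bar{\mathcal B}}(a_ke_k+b_ke_h)M_k .$$
Then $\Delta'V=\Delta V$ and $U\Delta'=0$, and column $i$ of $\Delta'$ is still supported on $N_i^+\cup\{i,h\}$. By (A), $\Delta'=MD$ with $D$ diagonal. Thus $X=DV$, and Theorem V.1 applies. ∎

### C. Dense networks

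Here we choose the unexcited rows of $M$ so that (2) splits into systems with few columns. The excited rows do not affect the standard $V$. We choose them at random over a finite field and count solutions.

**Proposition VI.3.** Fix $\varepsilon\in(0,1)$. If $\rho\ge\log^{-3}L$ and $\rho L^2\le(1-\varepsilon)mp$, the pattern is w.h.p. valid.

**Proof.** Write $\ell=\log L$, and note that $p\ge L/\ell^3$.

*Step 1: blocks.* Partition the nodes into $\lceil L/\ell^{10}\rceil$ blocks $I_a$. Distribute each of $\bar{\mathcal B}$, $\bar{\mathcal C}$ and $\mathcal B\cap\mathcal C$ as evenly as possible. Then $|I_a|\sim\ell^{10}$, and $I_a$ has $m_a\sim(m/L)\ell^{10}$ excited nodes. Its number of unexcited nodes exceeds its number of unmeasured nodes by at most one.

Choose a prime $Q$ between $2^{\ell^{11}}$ and $2^{\ell^{11}+2}$, and work over $\mathbb F_Q$. For $k\in\bar{\mathcal B}$, put $M_{kk}=1$, and allow other nonzero entries in row $k$ only at excited in-neighbors in the same block.

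Choose these entries, as a function of the edges inside the blocks, so that every minor of $M_{\bar{\mathcal B}\cap I_a,\mathcal B\cap I_a}$ that is nonzero as a polynomial takes a nonzero value. This is possible because the product of these minors has degree at most $|I_a|2^{|I_a|}<Q$.

The standard $V$ is block diagonal. Let $v_i^a\in\mathbb F_Q^{m_a}$ and $W_j^a$ be the components of $v_i$ and $W_j$ in block $a$. Thus $v_i^a=0$ for $i\notin I_a$.

Generate the edges between different blocks in two stages. Each pair is a candidate with probability $\sigma$, and each candidate is kept with probability $\theta$, where
$$\theta=(1-\varepsilon/2)\,p/L,\qquad \sigma=\rho/\theta\le(1-\varepsilon/2)\,m/L .$$

*Step 2: properties of the graph.* Put $\kappa=\lceil\ell^5\rceil$. W.h.p. the following hold for every block $a$.

- **(D1)** Condition (R1) holds. For $j\notin I_a$, the vectors $v_i^a$ indexed by the candidate in-neighbors of $j$ in $I_a$ are independent.
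- **(D2)** For some $R\subseteq\bar{\mathcal B}$ with $|R|=|\bar{\mathcal B}|-o(p)$, the matrix $M_{R,\bar{\mathcal C}}$ has full row rank.
- **(D3)** Every subspace $H\subseteq\mathbb F_Q^{m_a}$ of dimension $s\ge1$ satisfies
$$\sum_{j\notin I_a}\dim(H\cap W_j^a)\le(1-\varepsilon/3)ps .$$
- **(D4)** For $i\in\bar{\mathcal C}$ and $x\in\mathbb F_Q^{m_a}\setminus\langle v_i^a\rangle$, at least $\sqrt L$ nodes $j\in N_i^+\cap\mathcal B$ satisfy $x\notin W_j^a$.
- **(D5)** If an $L\times m_a$ matrix $X$ has $\kappa$ disjoint sets of rows, each a basis of $H$, then $H\subseteq\langle X_i:i\in N_j^-\rangle$ for all but $\sqrt L$ nodes $j$.

For (D1), let $S$ be the candidate set if $j\notin I_a$, and $S=\Gamma_j\cap I_a$ if $j\in I_a$. By Chernoff's bound, $|S|\le(1-\varepsilon/3)m_a$. Condition on $S$. The edges inside $I_a$ entering $S\cap\bar{\mathcal B}$ are unexposed, because $j\notin S\cap\bar{\mathcal B}$. Lemma IV.2 matches $S\cap\bar{\mathcal B}$ to excited in-neighbors in $I_a\setminus S$, which gives independence.

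For (D2), consider a block with more than $\ell^5$ unexcited nodes. Lemma IV.2 matches all but one of them to unmeasured in-neighbors in that block. Discarding the other blocks loses $O(L/\ell^5)=o(p)$ rows.

For (D3), condition on the candidates and on the edges inside blocks, and assume (D1). By Lemma IV.3, the sum is dominated by $\mathrm{Bin}(Ls,\theta)$. It exceeds the bound with probability $e^{-\Omega(\varepsilon^2ps)}$. There are at most $Q^{m_as}=e^{sL^{o(1)}}$ subspaces, so a union bound applies.

For (D4), use the same conditioning. W.h.p. each $i$ has at least $\sigma L/3$ candidate out-neighbors $j\in\mathcal B\setminus I_a$. For each of them, either $x$ is outside the span of the candidate vectors of $j$, or its unique expansion involves a candidate other than $i$. So, with probability at least $\theta(1-\theta)$ and independently over $j$, the edge $(i,j)$ is kept and $x\notin W_j^a$. The expected count is $L^{1-o(1)}$, and there are $e^{L^{o(1)}}$ choices of $(a,i,x)$. Chernoff's bound gives (D4).

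For (D5), argue without conditioning. There are $e^{L^{o(1)}}$ choices for the positions and values of the $\kappa$ bases. Fix one, and let $j$ be none of these positions. Each basis contains a basis of $H$ modulo the span already collected by $j$. It therefore multiplies the expected codimension by at most $1-\rho$. Thus $j$ fails with probability at most $m_a(1-\rho)^\kappa\le L^{-2}$, independently over $j$. The probability of $\sqrt L/2$ failures is at most $L^{-\sqrt L/2}$, which survives the union bound.

*Step 3: counting solutions.* Fix a graph satisfying (D1)–(D5). Condition (R2) follows from (D4). Choose the entries $M_{ji}$, for $j\in\mathcal B$ and $i\in\Gamma_j$, independently and uniformly in $\mathbb F_Q$.

System (2) splits over the blocks. Fix $a$ and $h$. Call an $L\times m_a$ matrix $X$ with $X_{\mathcal C}=0$ *nontrivial* if $X_i\notin\langle v_i^a\rangle$ for some $i$. We bound the expected number of nontrivial solutions of
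$$(MX)_j\in W_j^a\qquad(j\ne h).\tag{4}$$
For fixed $X$, the vectors $(MX)_j$, $j\in\mathcal B$, are independent and uniform on $H_j=\langle X_i:i\in\Gamma_j\rangle$. So equation $j$ holds with probability
$$Q^{-\dim((H_j+W_j^a)/W_j^a)}.\tag{5}$$

Repeatedly remove from $X$ a set of rows forming a basis of the span of the remaining rows. These spans are nested. Within $\kappa(m_a+1)$ steps, the same span $H$ therefore occurs $\kappa$ times in succession. Call $H$ the *core* of $X$, and put $s=\dim H$. The matrix $X$ has $\kappa$ disjoint bases of $H$, and only $L^{o(1)}$ rows outside $H$. There are $Q^{L^{o(1)}}$ choices for $H$ and for the positions and values of these exceptional rows.

If $s=0$, these choices determine $X$. By (D4) and (5), a nontrivial $X$ solves (4) with probability at most $Q^{1-\sqrt L}$.

Suppose $s\ge1$. Write $\delta_j=\dim(H\cap W_j^a)$ and $R'=R\setminus I_a$. Write also $X=X^0+X^1$, where $X^1$ consists of the exceptional rows and $X^0\in H^{\bar{\mathcal C}}$. By (D2), the map $X^0\mapsto((MX^0)_j)_{j\in R'}$ is onto $H^{R'}$. For fixed $X^1$, the $X^0$ satisfying (4) on $R'$ thus form either the empty set or an affine space of dimension
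$$s(|\bar{\mathcal C}|-|R'|)+\sum_{j\in R'}\delta_j .$$
By (D5) and (5), each resulting $X$ with core $H$ satisfies the equations on $\mathcal B\setminus\{h\}$ with probability at most
$$Q^{-s(m-o(p))+\sum_{j\in\mathcal B\setminus I_a}\delta_j}.$$
Now $|\bar{\mathcal C}|=L-p$ and $|R'|+m=L-o(p)$. By (D3), the expected number of solutions with a core of dimension $s$ is at most
$$Q^{\,L^{o(1)}-sp+o(sp)+(1-\varepsilon/3)sp}\le Q^{-\varepsilon sp/4}.$$

The sum of these bounds over $a$, $h$ and $s$ is less than one. Some admissible $M$ therefore has no nontrivial solution and satisfies (R3). Theorem V.1 completes the proof. ∎

### D. Necessary and sufficient conditions

We can now prove our main results.

**Theorem VI.1.** Fix $\varepsilon\in(0,1)$. Suppose that $d/\log L\to\infty$ and that every node is excited or measured.

1. If $\rho L^2\le(1-\varepsilon)|\mathcal B||\mathcal C|$, the network is w.h.p. generically identifiable.
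2. If $\rho L^2\ge(1+\varepsilon)|\mathcal B||\mathcal C|$, it is w.h.p. not generically identifiable.

**Proof.** W.h.p. $n\sim\rho L^2$ and no node is isolated, so the second claim follows from Theorem IV.1.

For the first claim, transpose if necessary so that $p\le m$. We have $d\le(1-\varepsilon)p$, so w.h.p. $d^+_{\max}\le p-2$. Passing to subsequences leaves three cases. If $p\le L/\log^{3/2}L$, use Proposition VI.2. Otherwise use Proposition VI.1 when $\rho\le\log^{-3}L$, and Proposition VI.3 when $\rho>\log^{-3}L$. ∎

**Corollary VI.1.** W.h.p., the least number of instruments in a valid pattern is
$$\big(\max\{1,2\sqrt\rho\}+o(1)\big)L .$$
It is exactly $L$ if $\limsup\rho<1/4$.

**Proof.** By Theorem IV.1, every valid pattern satisfies $m+p\ge\max\{L,2\sqrt n\}$. Conversely, for fixed $\delta>0$, cover the nodes by two sets of size
$$\min\{L,\lceil(\max\{1/2,\sqrt\rho\}+\delta)L\rceil\}.$$
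This pattern is trivially valid if the size is $L$, and w.h.p. valid otherwise by Theorem VI.1. If $\limsup\rho<1/4$, use a balanced partition. ∎

For sparse networks the slack $\varepsilon$ can be removed.

**Theorem VI.2.** Suppose that $d/\log L\to\infty$ and $d^3\log L=o(L^2)$. For any prescribed pattern, w.h.p. the network is generically identifiable if and only if
$$\mathcal B\cup\mathcal C=\{1,\dots,L\},\qquad |\mathcal C|\ge d^+_{\max},\qquad |\mathcal B|\ge d^-_{\max}.$$

**Proof.** Necessity is Theorem IV.1. For sufficiency, assume that every node is excited or measured and that $p\le m$. If $p\ge3d$, Theorem VI.1 applies with $\varepsilon=1/3$.

The out-degrees are independent copies of $\xi\sim\mathrm{Bin}(L-1,\rho)$. The standard binomial tail estimate [17, Ch. 1] gives
$$\Pr\big(\xi>d+\tfrac12\sqrt{d\log L}\big)\ge L^{-1/8-o(1)}.$$
So if $p<d+\tfrac12\sqrt{d\log L}$, then w.h.p. $d^+_{\max}>p$, and there is nothing to prove.

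In the remaining case, $p^2\log L/(p-d)\le18d^{3/2}\sqrt{\log L}=o(L)$, so Proposition VI.2 applies. It remains to show that $\Pr(d^+_{\max}=k)\to0$ for $k\in\{p-1,p\}$.

If $k\ge d+3\sqrt{d\log L}$, this follows from Chernoff's bound. Otherwise $k\sim d$, and the ratios of consecutive binomial probabilities near $k$ tend to one. Hence $\Pr(\xi=k)=o(\pi)$, where $\pi=\Pr(\xi>k)$. Therefore
$$\Pr(d^+_{\max}=k)\le L\Pr(\xi=k)(1-\pi)^{L-1}=o(1).\qquad∎$$

**Comment.** In this range, the necessary number of sensors in [1, Corollary V.4] is typically sufficient, even after the excitation is removed from every measured node.

The exponent $2/3$ cannot be increased. Suppose that $d=o(L)$ and $d^3/(L^2\log L)\to\infty$, and take a partition with $p=\lceil d+3\sqrt{d\log L}\rceil$. W.h.p. it meets both degree conditions, but $mp<n$.

## VII. Algorithmic complexity

Conditions (R1)–(R3) consist of $O(L)$ rank tests on matrices of polynomial size. Evaluating them at a random point over a large prime field gives a randomized polynomial-time test. By Theorem V.1, a positive answer certifies global identifiability. A negative answer is inconclusive.

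For a given $F$, conditions (P1)–(P3) require $O(L^2)$ matching and maximum-flow computations. Under the hypotheses of Theorem V.3, the Moser–Tardos algorithm [18] finds the partition and $F$ in expected polynomial time. These procedures select and certify a pattern. They do not estimate the transfer functions.

## VIII. Conclusions

For almost all networks of degree much larger than $\log L$, identifiability under partial excitation and measurement is governed by counting. Once every node carries an instrument, the number of identifiable edges is asymptotically the number of observed transfer functions. For sparse networks, the largest degrees give an exact condition. One instrument per node also suffices for a large deterministic class of cyclic networks.

We have not characterized identifiability for every individual topology. Our random-graph theorems also concern patterns fixed in advance, rather than all patterns at once. Open problems include the exact transition in the dense range, degrees of order $\log L$ or smaller, and efficient reconstruction near the threshold.

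## Appendix

**Proof of Lemma IV.2.** Add random vertices so that both sides have size $b$. If there is no perfect matching, Hall's theorem gives sets of sizes $s$ and $b+1-s$ on opposite sides with no edge between them, where $1\le s\le(b+1)/2$. This has probability at most
$$2\sum_{s\ge1}\binom bs\binom b{s-1}e^{-\pi sb/2}\le2\sum_{s\ge1}L^{-13s}\le L^{-12}.\qquad∎$$

**Proof of Lemma IV.3.** Order $S$ and use it as a basis of $\langle S\rangle$. The number of leading positions of the nonzero vectors of a subspace equals its dimension. So the leading positions of $H\cap\langle S\rangle$ form a fixed set $P$ of size at most $s$. Those of $H\cap\langle N\rangle$ lie in $P\cap N$. Hence $\dim(H\cap\langle N\rangle)\le|P\cap N|$. ∎
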